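\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\FF{\mathcal{F}}
\def\UU{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Fixed points of branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fixed point of a branching random walk is a point process whose law does not change when every point is replaced by its children. For a supercritical non-lattice walk with light tails, we prove that all locally finite fixed points are random translates of one explicit point process. We assume neither a finite intensity nor a rightmost particle, and the boundary case is included. In this generality the result was known only for branching Brownian motion. We also find all laws of at most exponential growth that are invariant as seen from the rightmost particle, which extends the Ruzmaikina--Aizenman theorem to branching systems. The proof passes to the ladder particles, identifies their intensity by Deny's theorem, and recovers the whole system by a Kac-type formula.
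\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}
A {\it branching random walk} evolves a configuration of particles on the real line. At each step, a particle at $x$ is replaced by children at $x+V_1,\ldots,x+V_N$, and the vectors $(V_1,\ldots,V_N)$ of different particles are i.i.d. An a.s.\ locally finite point process is a {\it fixed point} if the children of its points form a point process with the same law. A law on configurations with the rightmost particle at $0$ is {\it quasi-stationary} if it is preserved by one step followed by recentring at the new rightmost particle. In the latter definition the children must a.s.\ form a non-empty locally finite configuration that is bounded from above.

We first survey the earlier work. For particles that do not branch, the fixed points were described by Liggett~\cite{Liggett}, and the quasi-stationary laws by Ruzmaikina and Aizenman~\cite{RA} and Shkolnikov~\cite{Shkolnikov}. Critical branching in high dimensions was treated by Bramson, Cox and Greven~\cite{BCG}. In the supercritical case, invariant laws appear as limits of the configuration near its tip; see Brunet and Derrida~\cite{BD}, the papers~\cite{ABBS,ABK} for branching Brownian motion, and Madaule~\cite{Madaule} for branching random walks. The classification problem asks whether there are any others.

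Kabluchko~\cite{Kabluchko} classified the fixed points of locally finite intensity for branching random walks away from the so-called boundary case. In the boundary case, which is the one that describes the tip of a population descending from one ancestor, the intensity is infinite. Chen, Garban and Shekhar~\cite{CGS} solved this case for branching Brownian motion among the processes with a rightmost particle, and Chen, Chowdhury, Shekhar and Zhu~\cite{CCSZ} removed that restriction. The Brownian theory rests on fine estimates for the F-KPP equation. To our knowledge, the problem for branching random walks has remained open, both in the boundary case and without the assumption on the intensity.

In this paper we solve it for non-lattice walks with light tails. We then classify the quasi-stationary laws, a result we have not seen even for branching Brownian motion. The method comes from Vysotsky's proof~\cite{Vysotsky} that the invariant measure of a switching random walk is unique.

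\subsection{Notation and results}
The number of children $N$ is finite and may be zero. The displacements $V_i$ may depend on each other and on $N$. Put
\[
\mu(B):=\E\sum_{i=1}^N \mathbf 1(V_i\in B),\qquad \psi(\beta):=\log\int_\R e^{\beta y}\mu(dy).
\]
We assume throughout that
\begin{equation}\label{eq: moments}
\E N>1,\qquad \E\Big(\sum_{i=1}^N e^{\beta V_i}\Big)^2<\infty\quad\text{for all }\beta\in\R,
\end{equation}
and
\begin{equation}\label{eq: nonlattice}
\mu\text{ is not supported on a set of the form }c+d\,\Z.
\end{equation}
Then $\psi$ is finite and strictly convex, and $\psi(0)>0$. Branching Brownian motion with any drift, observed at integer times, satisfies these assumptions.

Suppose that $\mu$ charges both $(-\infty,0)$ and $(0,\infty)$, so $\psi(\pm\infty)=\infty$. Then either $\psi>0$ everywhere or, after reflecting the line if necessary, there is a unique $\lambda$ such that
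\begin{equation}\label{eq: lambda}
\lambda>0,\qquad \psi(\lambda)=0,\qquad \psi'(\lambda)\ge0.
\end{equation}
The {\it boundary case} is $\psi'(\lambda)=0$. Under~\eqref{eq: lambda}, let $S$ be the random walk with $S_0=0$ and the step distribution $e^{\lambda y}\mu(dy)$. Its mean step is $\psi'(\lambda)$, so the ladder time $\gamma:=\inf\{n\ge1:S_n>0\}$ is a.s.\ finite. Let $A:=S_\gamma$ be the ladder height.

For a Borel function $u:\R\to[0,1]$, define
\[
Tu(x):=1-\E\prod_{i=1}^N\big(1-u(x+V_i)\big).
\]
If each particle of the $n$th generation is {\it marked} independently with probability $u$ of its position, then $T^nu(x)$ is the probability that a particle at $x$ has a marked descendant. Put
\begin{equation}\label{eq: Phi}
\Phi_y(u):=\int_y^\infty e^{-\lambda x}\,\P(A>x-y)\sum_{n=0}^\infty T^nu(x)\,dx,\qquad \Phi(u):=\lim_{y\to-\infty}\Phi_y(u).
\end{equation}
Sums and products over $x\in\xi$ count multiplicities. By $\xi+s$ we mean the translate of $\xi$, which is empty if $s=-\infty$.

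\begin{theorem}\label{thm: main}
Assume~\eqref{eq: moments} and~\eqref{eq: nonlattice}, and let $\mu$ charge both half-lines.
\begin{enumerate}[label=\alph*)]
\item If $\psi>0$, then the only fixed point is the empty process.
\item If~\eqref{eq: lambda} holds, then there is an a.s.\ non-empty point process $\Theta$ such that
\begin{equation}\label{eq: Theta}
\E\prod_{x\in\Theta}(1-u(x))=e^{-\Phi(u)}
\end{equation}
for every continuous compactly supported $u:\R\to[0,1)$. A locally finite point process is a fixed point if and only if it has the law of $\Theta+\lambda^{-1}\log Z$ for a random variable $Z\in[0,\infty)$ independent of $\Theta$.
\end{enumerate}
\end{theorem}

For the second result the drift of the walk is irrelevant. We assume that
\begin{equation}\label{eq: theta*}
\theta_*\psi'(\theta_*)=\psi(\theta_*)\quad\text{for some }\theta_*>0,
\end{equation}
which is true, for example, if the support of $\mu$ is unbounded from above. For every $\lambda\ge\theta_*$, the walk with the displacements $V_i-\psi(\lambda)/\lambda$ satisfies~\eqref{eq: lambda}, and its intensity measure charges both half-lines. Let $\Theta_\lambda$ be the corresponding process from Theorem~\ref{thm: main}. We will see that it has a rightmost particle. Denote by $\pi_\lambda$ the law of $\Theta_\lambda-\max\Theta_\lambda$. Call a law {\it regular} if almost every configuration $\xi$ satisfies $\sum_{x\in\xi}e^{\beta x}<\infty$ for some $\beta=\beta(\xi)$.

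\begin{theorem}\label{thm: quasi}
Assume~\eqref{eq: moments},~\eqref{eq: nonlattice} and~\eqref{eq: theta*}. The regular quasi-stationary laws are exactly the mixtures of the laws $\pi_\lambda$, $\lambda\ge\theta_*$.
\end{theorem}

\subsection{Discussion of the results}
\begin{enumerate}[leftmargin=*,label=\alph*)]
\item {\it Form of the fixed point.} Formula~\eqref{eq: Phi} is the same in the boundary case and away from it. It implies that
\begin{equation}\label{eq: scaling}
\Phi(u(\cdot+z))=e^{\lambda z}\Phi(u).
\end{equation}
Hence the union of independent copies of $\Theta+a$ and $\Theta+b$ has the law of $\Theta$ when $e^{\lambda a}+e^{\lambda b}=1$. This is the superposability of~\cite{BD}, and such processes are decorated Poisson processes by Maillard~\cite{Maillard}. The intensity of $\Theta$ is $\E\gamma\cdot e^{-\lambda x}dx$; see Remark~\ref{rem: intensity}. It is infinite exactly in the boundary case.

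\item {\it Method of the proof.} In~\cite{Vysotsky}, an invariant measure of a spatially inhomogeneous chain is passed to the chain of ladder heights and turned into a solution of a convolution equation. Deny's theorem~\cite{Deny} identifies this solution, and a Kac-type formula leads back to the original chain. We carry out this scheme for the nonlinear operator $T$.

Extend a fixed point to a stationary genealogy indexed by $\Z$, and call a particle a {\it record} if it lies strictly to the right of all its ancestors. Although the intensity of all particles may be infinite, the intensity of the records is locally finite once we condition on the remote past. After multiplication by $e^{\lambda x}$ it is invariant under convolution with the law of $A$, so it is a multiple of the Lebesgue measure. The particles that first cross a level $y$ then have the stationary overshoot density $\P(A>x-y)$ of renewal theory, and summing over their descendants gives~\eqref{eq: Phi}. For this to work, every ancestral line must come from $-\infty$. We deduce that from a second application of Deny's theorem, on the group $\Z\times\R$. No sharp asymptotics of $T^nu$ are needed.

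\item {\it Other ideas used.} Conditioning on the remote past and solving a convolution equation goes back to Liggett~\cite{Liggett}, and the study of invariant cluster processes through their past to Kallenberg~\cite{Kallenberg77}. Ladder lines and the Choquet--Deny equation are also used for the smoothing transform, see Alsmeyer, Biggins and Meiners~\cite{ABM}. Following a level set of the conditional intensity, as in Section~\ref{sec: quasi}, is an idea of~\cite{RA}.

\item {\it Assumptions.} Some condition like~\eqref{eq: nonlattice} is necessary. Indeed, if $\mu$ is supported on $d\,\Z$, then the restriction of a fixed point to any $d$-periodic Borel set is a fixed point. We do not claim that~\eqref{eq: moments} is optimal. Regularity is assumed only in Theorem~\ref{thm: quasi}; for fixed points it is part of what we prove.
\end{enumerate}

Theorem~\ref{thm: main} is proved in Section~\ref{sec: fixed} and Theorem~\ref{thm: quasi} in Section~\ref{sec: quasi}.

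\section{Existence of the fixed point and its uniqueness}\label{sec: fixed}

A particle counts as its own descendant but not as its own ancestor. We write $\P_x$ for the walk started from one particle at $x$.

\subsection{Estimates for a single ancestor}
The operator $T$ is monotone and commutes with translations. The interpretation through marks gives $T^n(u+u')\le T^nu+T^nu'$ when $u+u'\le1$. The function $c\mapsto T^n(cu)$ is concave on $[0,1]$, hence for $K\ge1$,
\begin{equation}\label{eq: concave}
u\le Ku'\quad\text{implies}\quad T^nu\le KT^nu'.
\end{equation}
For a given $\theta>0$, put
\[
h(x):=\tfrac12\min(1,e^{\theta x}),\qquad h_n:=T^nh,\qquad \zeta:=\sum_{i=1}^Ne^{\theta V_i^+},
\]
and $Qu(x):=\int u(x+y)\mu(dy)$. We have $\E\zeta^2<\infty$ by~\eqref{eq: moments}. There is a $p\in(0,1]$ such that for all $n\ge0$, $x\in\R$ and $y\ge0$,
\begin{equation}\label{eq: Harnack}
h_n(x)\le h_n(x+y)\le e^{\theta y}h_n(x),\qquad p\,h_n\le h_{n+1}\le \E\zeta\cdot h_n.
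\end{equation}
The first pair of inequalities follows from~\eqref{eq: concave}. For the second, use $T\le Q$, and note that $h_{n+1}(x)\ge \P(\max_iV_i\ge-b)\,h_n(x-b)$ for any $b$. By the Bonferroni inequalities and~\eqref{eq: Harnack},
\begin{equation}\label{eq: linear}
0\le Qu-Tu\le K^2\,\E\zeta^2\cdot h_n^2\qquad\text{whenever }u\le Kh_n.
\end{equation}
So far we used only~\eqref{eq: moments}.

In the rest of Section~\ref{sec: fixed}, except for Lemma~\ref{lem: growth}.a, we assume~\eqref{eq: lambda} and fix $\theta\in(\lambda,3\lambda/2)$. Let $\lambda_-\in(0,\lambda]$ be the smallest zero of $\psi$. We will use the many-to-one formula (see Shi~\cite{Shi}): the expected sum of $f$ over the lines of descent of length $n$ issued from $x$ is $\E[e^{-\lambda S_n}f(x+S_0,\ldots,x+S_n)]$. Put $Q_bu:=\mathbf 1_{(-\infty,b]}Qu$.

\begin{lemma}\label{lem: decay}
We have $\sum_nh_n(0)^{\lambda_-/\theta}<\infty$, and in particular $\sum_nh_n(0)<\infty$. For every $b\in\R$ there is a constant $C_b$ such that $Q_b^nh\le C_bh_n$ for all $n$.
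\end{lemma}

\begin{proof}
If $\lambda_-<\lambda$, take $\beta\in(\lambda_-,\lambda)$. Since $h(x)\le e^{\beta x}$, we get $h_n(0)\le e^{n\psi(\beta)}$, which decays exponentially.

If $\lambda_-=\lambda$, then $S$ is centred. The sum of $e^{\lambda x}$ over the $n$th generation is a martingale. Hence, under $\P_0$, some particle ever exceeds $b:=(2/\lambda)\log n$ with probability at most $n^{-2}$, and
\[
h_n(0)\le n^{-2}+\E\big[e^{-\lambda S_n}h(S_n);\,\max_{k\le n}S_k\le b\big].
\]
The function $e^{-\lambda x}h(x)$ decays exponentially at both ends. The ballot estimate for centred walks with finite variance (A\"id\'ekon and Shi~\cite[Section~2]{AS}) states that
\[
\P\big(\max_{k\le n}S_k\le b,\ b-r-1\le S_n\le b-r\big)\le C(1+b)(1+r)n^{-3/2},\qquad b,r\ge0.
\]
Thus $h_n(0)=O(n^{-3/2}\log^2n)$, and the first claim follows from $\lambda/\theta>2/3$.

By~\eqref{eq: Harnack} and~\eqref{eq: linear}, we have $Q_bh_n\le(1+p^{-1}\E\zeta^2h_n(b))h_{n+1}$. The second claim follows by induction because $\sum_nh_n(b)<\infty$.
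\end{proof}

\subsection{Stationary overshoots and construction of $\Theta$}
Let $\UU$ be the set of continuous functions $u:\R\to[0,1)$ such that $u\le Kh$ for some $K\ge1$. It is preserved by translations and by $T$.

By duality, the measure $U(dz):=\sum_{n\ge0}\P(S_n\in dz,\gamma>n)$ on $(-\infty,0]$ is the renewal measure of the weak descending ladder heights of $S$; see Feller~\cite[Chapter~XII]{Feller}. Hence $\sup_zU([z,z+1])<\infty$. Since $\P(A>r)=\int\P(S_1>r-z)U(dz)$, all exponential moments of $A$ are finite. For $u\in\UU$ we have $\sum_nT^nu(x)\le Ke^{\theta x^+}\sum_nh_n(0)$, so $\Phi_y(u)<\infty$. Put
\[
D_y(u):=\int_{-\infty}^ydx\int U(dz)\,e^{-\lambda(x+z)}u(x+z).
\]
This is finite and tends to $0$ as $y\to-\infty$, because $\theta>\lambda$.

Call a particle a {\it $y$-entrant} if it lies in $(y,\infty)$ and all its ancestors lie in $(-\infty,y]$. Mark the particles of generation $0$ using $u$. Denote by $H_y$ the number of $y$-entrants that have a marked descendant. Denote by $R_y$ the number of marked particles that lie in $(-\infty,y]$ together with all their ancestors. Distinct $y'$-entrants have disjoint sets of descendants, and therefore
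\begin{equation}\label{eq: count}
H_{y'}\le H_y+R_y,\qquad y'<y.
\end{equation}

\begin{proposition}\label{prop: existence}
The limit $\Phi(u)$ exists and is finite for every $u\in\UU$, and $\Phi(h)>0$. There is an a.s.\ non-empty fixed point $\Theta$ that satisfies~\eqref{eq: Theta} for all $u\in\UU$.
\end{proposition}

\begin{proof}
Fix $y'$. At every time in $\Z$, let an independent Poisson process of immigrants arrive, with intensity $e^{-\lambda x}\P(A>x-y')dx$ on $(y',\infty)$. Let each immigrant start a branching random walk. Immigrants have no ancestors, so they are records and they are the $y'$-entrants. Hence $H_{y'}$ is Poisson with mean $\Phi_{y'}(u)$, and generation $0$ contains no marked particle with probability $e^{-\Phi_{y'}(u)}$.

By the many-to-one formula, $e^{\lambda x}$ times the intensity of the records in one generation is the convolution of $\P(A>x-y')\mathbf 1(x>y')dx$ with the renewal measure of $A$. This is the Lebesgue measure on $(y',\infty)$, by stationarity of the delayed renewal process. For $y>y'$, a $y$-entrant is an immigrant or a record whose preceding record lies in $(y',y]$. So the density of the $y$-entrants at a.e.\ $x>y$ is
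\[
e^{-\lambda x}\big[\P(A>x-y')+\P(x-y<A\le x-y')\big]=e^{-\lambda x}\P(A>x-y).
\]
Thus $\E H_y=\Phi_y(u)$. Sorting the particles by the last record on their line gives $\E R_y\le D_y(u)$. Now~\eqref{eq: count} yields $\Phi_{y'}(u)\le\Phi_y(u)+D_y(u)$. Therefore $\Phi(u)$ exists, and
\begin{equation}\label{eq: Phi bound}
\Phi(u)\le\Phi_y(u)+D_y(u),\qquad y\in\R.
\end{equation}

By~\eqref{eq: Phi bound} and dominated convergence, $\Phi(u_j)\to0$ whenever $u_j\in\UU$ decrease to $0$. In particular, $\Phi(\eps u)\to0$ as $\eps\to0$. So generation $0$ of the system above is tight as $y'\to-\infty$, and it converges in law to a point process $\Theta$ that satisfies~\eqref{eq: Theta} for compactly supported $u\in\UU$. For a general $u\in\UU$, take compactly supported $u_j\uparrow u$ and use $0\le\Phi(u)-\Phi(u_j)\le\Phi(u-u_j)\to0$. Next,
\[
0\le\Phi_y(u)-\Phi_y(Tu)\le Ke^{(\theta-\lambda)y}\int_0^\infty e^{(\theta-\lambda)r}\P(A>r)dr.
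\]
Hence $\Phi(Tu)=\Phi(u)$, which means that $\Theta$ is a fixed point.

For $x\le0$, let $O_x$ be the position of $x+S$ at its first entrance to $(0,\infty)$. These variables are tight since $\E A<\infty$. By Lemma~\ref{lem: decay} and the many-to-one formula,
\[
C_0\sum_nh_n(x)\ge\sum_nQ_0^nh(x)\ge\tfrac12e^{\lambda x}\,\E e^{-\lambda O_x}\ge c\,e^{\lambda x}
\]
with $c>0$. Thus $\Phi(h)>0$. Equality~\eqref{eq: scaling} is immediate from~\eqref{eq: Phi}, and it gives $\P(\Theta=\varnothing)\le\inf_z\exp(-e^{\lambda z}\Phi(h))=0$.
\end{proof}

\subsection{Growth of a fixed point}

\begin{lemma}\label{lem: growth}
Let $\xi_0$ be a fixed point, and let $\mu$ charge both half-lines.
\begin{enumerate}[label=\alph*)]
\item If $\psi>0$, then $\xi_0$ is a.s.\ empty.
\item If~\eqref{eq: lambda} holds, then $\sum_{x\in\xi_0}e^{\beta x}<\infty$ a.s.\ for every $\beta>\lambda$.
\end{enumerate}
\end{lemma}

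\begin{proof}
Let $(\xi_n)_{n\ge0}$ be the successive generations. If $Y_n<\infty$ is a fixed function of $\xi_n$, then the ergodic theorem and dominated convergence give
\begin{equation}\label{eq: Birkhoff}
\lim_{t\to\infty}\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\P(Y_j>t\mid\xi_0)=0\quad\text{a.s.}
\end{equation}
We show that the configurations excluded by the lemma violate~\eqref{eq: Birkhoff}, using two tools.

First, choose $0<d_0<d_1$ and $q\in(0,1)$ such that each of $[d_0,d_1]$ and $[-d_1,-d_0]$ contains some $V_i$ with probability at least $q$. Put $B:=[-d_1,d_1]$. By following a child that moves towards the origin, we see that a particle at $x$ with $|x|\le d_0k$ has a descendant in $B$ after $k$ steps with probability at least $q^k$.

Second, take an open interval $I$ and $\ell\in\mathbb N$. The descendants of a particle whose displacement over each successive block of $\ell$ steps lies in $\ell I$ form a Galton--Watson process $(N_k)$. It has finite variance and mean $a=\mu^{*\ell}(\ell I)$. If $s=\psi'(\beta)\in I$, then exponential tilting and the law of large numbers give
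\[
\liminf_{\ell\to\infty}\ell^{-1}\log a\ge J:=\psi(\beta)-\beta s.
\]
By the second moment method, $\P(N_k>0)\ge c\min(1,a^k)/k$, and $\P(N_k\ge a^k/2)\ge c$ when $a>1$. Here $c>0$ does not depend on $k$.

Suppose that $J>0$. Choose $\eta\in(0,1)$ with $(1-\eta)J/2+\eta\log q>0$. Put $\eps:=d_0\eta/3$ and $I:=(s-\eps,s+\eps)$, and fix $\ell$ with $a\ge e^{\ell J/2}$. Let
\begin{equation}\label{eq: window}
|x+(1-\eta)sn|\le\eps n,
\end{equation}
and put $k:=\lfloor(1-\eta)n/\ell\rfloor$. For large $n$, with $\P_x$-probability at least $c$ there are at least $a^k/2$ particles within distance $d_0(n-k\ell)$ of the origin at time $k\ell$. Each of them independently has a descendant in $B$ at time $n$ with probability at least $q^{\eta n+\ell}$, and $a^kq^{\eta n}\to\infty$. Hence, for every $t$, we have $\P_x(\xi_n(B)>t)\ge c/2$ for all large $n$ and all $x$ satisfying~\eqref{eq: window}.

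a) Take the minimizer of $\psi$ for $\beta$, so $s=0$ and $J>0$. Any point $x\in\xi_0$ satisfies~\eqref{eq: window} for all large $n$. This contradicts~\eqref{eq: Birkhoff} for $Y_n=\xi_n(B)$.

b) Take $\beta=0$, so $J>0$ and $s<0$. For $x>0$, condition~\eqref{eq: window} holds for all $n\in[c_1x,c_2x]$ with some constants $0<c_1<c_2$. By~\eqref{eq: Birkhoff}, $\xi_0$ is a.s.\ bounded from above. Thus $M_n:=\max\xi_n\in[-\infty,\infty)$.

Now let $\lambda<\beta<\beta'$, and suppose that $\xi_0([-r,\infty))\ge e^{\beta'r}$ for arbitrarily large $r$. Here $s>0$ and $J>-\beta s$. Choose $s'\in(0,s)$ with $J>-\beta s'$, put $I:=(s',\infty)$, and fix $\ell$ with $a\ge e^{-\beta s'\ell}$. Given $t$, put $n_r:=\ell\lceil(r+t)/(s'\ell)\rceil$. A particle in $[-r,\infty)$ has a descendant in $(t,\infty)$ at time $n_r+j$ with probability at least $q^je^{-\beta r-o(r)}$. Choose $\delta>0$ with $\beta-\delta\log q<\beta'$. Along the sequence of $r$ considered, $\P(M_{n_r+j}>t\mid\xi_0)\to1$ uniformly in $0\le j\le\delta r$. Since $n_r\sim r/s'$, this contradicts~\eqref{eq: Birkhoff} for $Y_n=M_n$. Hence $\xi_0([-r,\infty))<e^{\beta'r}$ for all large $r$, for every $\beta'>\lambda$.
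\end{proof}

\subsection{Deny's theorem and the remote past}

\begin{theorem}[{\bf Deny}~\cite{Deny}]\label{thm: Deny}
Let $\sigma$ be a probability measure on $\R$ or $\Z\times\R$ whose support generates a dense subgroup. Every locally finite measure $\nu$ with $\nu*\sigma=\nu$ has a density with respect to the Haar measure. This density is a mixture of continuous positive multiplicative functions $\chi$ that satisfy $\chi*\sigma=\chi$.
\end{theorem}

We need two consequences. If the group is $\R$ and $\sigma((0,\infty))=1$, then $\nu$ is a multiple of the Lebesgue measure. Next, let $F\ge0$ be a continuous function on $\Z\times\R$ such that
\begin{equation}\label{eq: convolution}
F(k+1,z)=\int F(k,z+y)\mu(dy).
\end{equation}
Then for some finite measure $\rho$,
\begin{equation}\label{eq: representation}
F(k,z)=\int e^{\beta z+k\psi(\beta)}\rho(d\beta).
\end{equation}
To see this, apply the theorem to $e^{-k\psi(0)}F(k,z)$, taking for $\sigma$ the product of $\delta_1$ and the normalized reflection of $\mu$. Its support generates a dense subgroup by~\eqref{eq: nonlattice}.

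Let $\xi_0$ be a fixed point. Give every particle an independent uniform label, and let it remember the label of its parent. This makes the genealogy a stationary Markov chain, which we extend to all times in $\Z$. Every particle now has an infinite ancestral line. Let $\xi_n$ be the configuration at time $n$, let $\FF_n$ be generated by the genealogy up to time $n$, and put $\FF_{-\infty}:=\bigcap_n\FF_n$. Using regular conditional distributions, define
\[
\Lambda_k(u):=-\log\E\Big[\prod_{x\in\xi_k}(1-u(x))\,\Big|\,\FF_{-\infty}\Big],\qquad u\in\UU.
\]
By Lemma~\ref{lem: growth} the product is a.s.\ positive, so $\Lambda_k(u)<\infty$, and $\Lambda_k(u(\cdot+z))$ is continuous in $z$.

By the backward martingale theorem, $\prod_{x\in\xi_{-n}}(1-T^{n+k}u(x))\to e^{-\Lambda_k(u)}$ a.s.\ as $n\to\infty$. The law of $\max\xi_{-n}$ does not depend on $n$, and $h_n\to0$ pointwise by Lemma~\ref{lem: decay}. Hence
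\begin{equation}\label{eq: backward}
\sup_{x\in\xi_{-n}}T^{n+k}u(x)\to0,\qquad \sum_{x\in\xi_{-n}}T^{n+k}u(x)\to\Lambda_k(u)\qquad\text{in probability.}
\end{equation}
We also have $\Gamma_k:=\sup_{n\ge|k|}\sum_{x\in\xi_{-n}}h_{n+k}(x)<\infty$ a.s.

\begin{proposition}\label{prop: past}
For every $u\in\UU$, the variable $\Lambda(u):=\Lambda_k(u)$ a.s.\ does not depend on $k$. Almost surely, the positions along every ancestral line tend to $-\infty$ as time goes to $-\infty$.
\end{proposition}

\begin{proof}
Put $F(k,z):=\Lambda_k(u(\cdot+z))$ and $F_n(k,z):=\sum_{x\in\xi_{-n}}T^{n+k}u(x+z)$. By~\eqref{eq: linear},
\[
0\le\int F_n(k,z+y)\mu(dy)-F_n(k+1,z)\le K^2\,\E\zeta^2\sum_{x\in\xi_{-n}}h_{n+k}(x+z)^2.
\]
The right-hand side tends to $0$ in probability by~\eqref{eq: backward}. Moreover, $F_n(k,z)\to F(k,z)$ in probability, and $F_n(k,z)\le Ke^{\theta z^+}\Gamma_k$ by~\eqref{eq: concave} and~\eqref{eq: Harnack}. Dominated convergence on the events $\{\Gamma_k\le g\}$ gives~\eqref{eq: convolution} a.s.\ for each $(k,z)$. By continuity it holds for all $(k,z)$ at once, so $F$ has the form~\eqref{eq: representation}.

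The sequence $F(k,0)$ is finite and stationary, so a.s.\ it does not tend to infinity as $k\to+\infty$ or as $k\to-\infty$. Therefore $\rho$ is carried by the zeros $\lambda_-$ and $\lambda$ of $\psi$. This proves the first claim, and also
\begin{equation}\label{eq: tail}
\Lambda(h(\cdot+z))\le e^{\lambda_-z}\Lambda(h),\qquad z\le0.
\end{equation}

Mark generation $0$ using $h$, and fix $r>0$. Let $E_n$ be the event that some particle of $\xi_{-n}$ located in $(-r,\infty)$ has a marked descendant. Define $z_n$ by $e^{\theta z_n}=e^{\theta r}h_n(0)$. By~\eqref{eq: Harnack}, we have $h_n(x)\le2h(x+z_n)$ for $x>-r$. Hence, by concavity,
\[
\P(E_n\mid\FF_{-n})\le2\Big(1-\prod_{x\in\xi_{-n}}(1-h(x+z_n))\Big).
\]
For large $n$ we have $z_n\le0$, and~\eqref{eq: tail} gives
\[
\P(E_n\mid\FF_{-\infty})\le2\Lambda(h)e^{\lambda_-r}h_n(0)^{\lambda_-/\theta}.
\]
This is summable by Lemma~\ref{lem: decay}, so a.s.\ only finitely many $E_n$ occur. Given the genealogy, every particle of generation $0$ is marked with positive probability. Hence a.s.\ each of them has only finitely many ancestors in $(-r,\infty)$. The second claim follows since $r$ is arbitrary and the genealogy is stationary.
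\end{proof}

\subsection{Ladder particles and a Kac-type formula}
Let $G\in\FF_{-\infty}$ be an event that is invariant under the time shift and on which $\Lambda(h)$ is bounded. Define the measure
\[
\varphi(B):=\E\big[\#\{\text{records of generation $0$ in }B\};\,G\big].
\]
Every other generation gives the same measure.

\begin{proposition}\label{prop: records}
There is a constant $c_G\in[0,\infty)$ such that $\varphi(dx)=c_Ge^{-\lambda x}dx$ and $\E[\Lambda(u);G]=c_G\Phi(u)$ for every $u\in\UU$.
\end{proposition}

\begin{proof}
Let $L$ be the number of records of generation $0$ in $[-b,b]$. All their ancestors lie below $b$. By Lemma~\ref{lem: decay}, for every $j$,
\[
h(-b)\,\E[L\wedge j\mid\FF_{-n}]\le\sum_{x\in\xi_{-n}}Q_b^nh(x)\le C_b\sum_{x\in\xi_{-n}}h_n(x).
\]
Letting $n\to\infty$ and then $j\to\infty$, we get $h(-b)\E[L\mid\FF_{-\infty}]\le C_b\Lambda(h)$. Thus $\varphi$ is locally finite.

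By Proposition~\ref{prop: past}, the maximum of the positions of the ancestors of any particle is attained, and only finitely many times. The earliest ancestor that attains it is the last record among these ancestors. Consequently, every record has a unique preceding record, and it is the first particle on its line to pass that record. Sum over the time and position of the preceding record. The branching property, stationarity and the many-to-one formula give
\[
\varphi(B)=\sum_{n\ge1}\int\varphi(dx)\,\E\big[e^{-\lambda S_n};\,x+S_n\in B,\,\gamma=n\big].
\]
So $e^{\lambda x}\varphi(dx)$ is invariant under convolution with the law of $A$. The steps of $S$ take both signs and are non-lattice, hence the support of $A$ contains an interval~\cite[Lemma~2]{Vysotsky}. By Theorem~\ref{thm: Deny}, $\varphi(dx)=c_Ge^{-\lambda x}dx$.

The $y$-entrants are the records in $(y,\infty)$ whose preceding record is in $(-\infty,y]$. Their intensity on $G$ in each generation is therefore $c_Ge^{-\lambda x}\P(A>x-y)dx$, $x>y$. Mark generation $0$ using $u$. Summing over the generations of the $y$-entrants, and sorting the marked particles by the last record on their line, we obtain the Kac-type formulas
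\begin{equation}\label{eq: Kac}
\E[H_y;G]=c_G\Phi_y(u),\qquad \E[R_y;G]=c_GD_y(u).
\end{equation}

There are a.s.\ finitely many marked particles. Call two of them equivalent if they have a common ancestor, and let $H$ be the number of equivalence classes. Since the ancestral lines come from $-\infty$, for all sufficiently negative $y$ each marked particle descends from exactly one $y$-entrant, and two marked particles share it if and only if they are equivalent. Hence $H_y\to H$ a.s.\ as $y\to-\infty$. By~\eqref{eq: count},~\eqref{eq: Kac} and dominated convergence,
\[
\E[H;G]=c_G\Phi(u).
\]

Finally, let $H^{(n)}$ be the number of particles of generation $-n$ with a marked descendant. Then $H^{(n)}=H$ for all large $n$. For $t\in(0,1)$, by~\eqref{eq: backward},
\[
\E\big[t^{H^{(n)}}\mid\FF_{-n}\big]=\prod_{x\in\xi_{-n}}\big(1-(1-t)T^nu(x)\big)\to e^{-(1-t)\Lambda(u)}
\]
in probability. The left-hand side converges to $\E[t^H\mid\FF_{-\infty}]$ in $L^1$. Thus, given $\FF_{-\infty}$, the variable $H$ is Poisson with mean $\Lambda(u)$. This gives $\E[H;G]=\E[\Lambda(u);G]$.
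\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}
Part a) is Lemma~\ref{lem: growth}.a. In Part b), the process $\Theta$ is a fixed point by Proposition~\ref{prop: existence}. So are its independent random translates, because the dynamics commutes with translations.

Conversely, let $\xi_0$ be a fixed point, and put $Z:=\Lambda(h)/\Phi(h)$. By Proposition~\ref{prop: records}, $\E[\Lambda(u)-Z\Phi(u);G]=0$ for every admissible $G$. By Proposition~\ref{prop: past}, the events
\[
G=\{\pm(\Lambda(u)-Z\Phi(u))>0,\ \Lambda(h)\le g\}
\]
are admissible. Hence $\Lambda(u)=Z\Phi(u)$ a.s., and
\[
\E\prod_{x\in\xi_0}(1-u(x))=\E e^{-Z\Phi(u)},\qquad u\in\UU.
\]
By~\eqref{eq: Theta} and~\eqref{eq: scaling}, this is the Laplace functional of $\Theta+\lambda^{-1}\log Z$ with $Z$ independent of $\Theta$. \qed

\begin{remark}\label{rem: intensity}
For $\xi_0=\Theta$ we have $Z=1$ a.s., so we may take the whole space for $G$, and $c_G=1$. Letting $y\to+\infty$ in the second formula of~\eqref{eq: Kac}, we see that $\Theta$ has intensity $U(\R)e^{-\lambda x}dx=\E\gamma\cdot e^{-\lambda x}dx$.
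\end{remark}

\section{Quasi-stationary laws}\label{sec: quasi}

We now prove Theorem~\ref{thm: quasi}. By Theorem~\ref{thm: main} and Lemma~\ref{lem: growth}, each $\pi_\lambda$ is well defined, regular and quasi-stationary. Hence so are their mixtures. For the converse we will show that a regular quasi-stationary law is the view from the tip of a fixed point in a frame moving at a constant speed.

\subsection{No single ancestor dominates}
Subtracting a constant from the displacements, we may assume that $\psi(\theta_*)=\psi'(\theta_*)=0$. Then $\psi\ge0$. We use the following known facts about the walk started from one particle at $0$. Its $n$th generation is denoted by $\xi_n^\circ$, and $m_n:=-\frac3{2\theta_*}\log n$.
\begin{enumerate}[label=(\roman*)]
\item We have $\sum_{x\in\xi_n^\circ}e^{\theta_*x}\to0$ a.s., and $\max\xi_n^\circ/n\to0$ a.s.\ on survival. These are theorems of Biggins and of Hammersley, Kingman and Biggins; see~\cite{Shi}.
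\item For some $c>0$, $\liminf_n\P(\max\xi_n^\circ>m_n+r)\ge ce^{-\theta_*r}$ for all $r\ge0$. Indeed, by A\"id\'ekon~\cite{Aidekon}, the limit is $\E[1-\exp(-e^{-\theta_*r}W)]$ for a variable $W\ge0$ that is positive on survival.
\item For every $\theta>\theta_*$, the variables $\sum_{x\in\xi_n^\circ}e^{\theta(x-m_n)}$ are tight (Madaule~\cite{Madaule}).
\end{enumerate}

Let $\pi$ be regular and quasi-stationary. Let $(\xi_n)_{n\ge0}$ be the walk started from $\xi_0$ with the law $\pi$, and put $M_n:=\max\xi_n$. For each $\theta$, the set where $Y(\xi):=\sum_{x\in\xi}e^{\theta x}$ is finite is absorbing. Hence it is invariant for the stationary chain $\xi_n-M_n$. Splitting $\pi$ into a countable mixture, we may assume that $Y(\xi_0)<\infty$ a.s.\ for a fixed $\theta>\theta_*$. We define $h_n$ with this $\theta$, and recall that~\eqref{eq: Harnack} and~\eqref{eq: linear} hold.

\begin{lemma}\label{lem: dispersion}
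Almost surely, for every $n$ there is a smallest $a_n\in\R$ such that $\sum_{x\in\xi_0}h_n(x-a_n)=1$. We have $\limsup_na_n/n\le\psi(\theta)/\theta$ and $h_n(-a_n)\to0$.
\end{lemma}

\begin{proof}
We first show that $\sum_{x\in\xi_0}e^{\theta_*x}=\infty$ a.s. If this sum is finite, then given $\xi_0$, the sums $\sum_{x\in\xi_n}e^{\theta_*x}$ form a non-negative martingale. Its limit is $0$, by (i) for finitely many initial particles and Fatou's lemma for the rest. Thus $M_n\to-\infty$. The increments of $M_n$ are stationary, and by Kesten~\cite{Kesten}, partial sums of a stationary sequence that tend to $-\infty$ a.s.\ do so at least linearly. However, some initial particle a.s.\ has descendants in every generation, so $\liminf_nM_n/n\ge0$ by (i). This is a contradiction.

In particular, $\xi_0$ is infinite. The function $a\mapsto\sum_{x\in\xi_0}h_n(x-a)$ is continuous, is bounded by $Y(\xi_0)e^{n\psi(\theta)-\theta a}$, and tends to infinity as $a\to-\infty$. This gives the existence of $a_n$ and the upper bound.

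If $a_n\le m_n+b$ along a subsequence for some $b\ge0$, then by (ii) and Fatou's lemma,
\[
1\ge\frac12\liminf_n\sum_{x\in\xi_0}\P(\max\xi_n^\circ>m_n+b-x)\ge\frac c2\sum_{x\in\xi_0}e^{\theta_*(x-b)}=\infty.
\]
Hence $a_n-m_n\to\infty$, and $h_n(-a_n)\to0$ by (iii).
\end{proof}

\subsection{The front moves at a constant speed}
Put $d_n:=a_{n+1}-a_n$ and
\[
F_n(k,z):=\sum_{x\in\xi_0}h_{(n+k)^+}(x+z-a_n),\qquad(k,z)\in\Z\times\R.
\]
These quantities depend only on $\xi_0$, and they satisfy
\begin{equation}\label{eq: shift}
F_n(0,0)=1,\qquad F_{n+1}(k,z)=F_n(k+1,z-d_n).
\end{equation}
By~\eqref{eq: Harnack} and the Arzel\`a--Ascoli theorem, all the $F_n$ belong to one deterministic set of functions that is compact under locally uniform convergence. The points of $\xi_0$ are non-positive, so Lemma~\ref{lem: dispersion} and~\eqref{eq: Harnack} show that the largest term of $F_n(k,z)$ tends to $0$. By~\eqref{eq: linear} and dominated convergence, every limit point $F$ of $(F_n)$ satisfies~\eqref{eq: convolution}.

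Choose $b>0$ with $\mu([-b,\infty))>1$. Every limit point has $F(1,b)>1$, while $F_n(1,-d_n)=1$. Hence $d_n>-b$ for all large $n$. By Lemma~\ref{lem: dispersion},
\[
\limsup_{L\to\infty}\frac1L\sum_{n=1}^L|d_n|\le\frac{\psi(\theta)}\theta+2b\quad\text{a.s.}
\]

Let $n_L$ be uniform on $\{1,\ldots,L\}$ and independent of everything else. The variables $d_{n_L}$ are tight by the last bound. So along a subsequence of $L$, the sequence $(F_{n_L+j},d_{n_L+j})_{j\in\Z}$ converges in law to a stationary sequence $(F^j,d^j)_{j\in\Z}$; the terms with negative indices can be defined arbitrarily. The limit inherits~\eqref{eq: shift}, we have $d^j\ge-b$, and $F^0$ a.s.\ solves~\eqref{eq: convolution}.

\begin{lemma}\label{lem: speed}
Almost surely, all $d^j$ equal the same $v\in[0,\infty)$, and $F^0(0,\cdot)$ increases from $0$ to $\infty$.
\end{lemma}

\begin{proof}
Define $(s_k)_{k\in\Z}$ by $s_0:=0$ and $s_{k+1}-s_k=d^k$. By the ergodic theorem, $s_k/k$ has the same limit $v\in[-b,\infty]$ as $k\to+\infty$ and as $k\to-\infty$. Write $F^0$ in the form~\eqref{eq: representation}. Since $F^0$ is non-decreasing in $z$, the measure $\rho$ is carried by $[0,\infty)$. By~\eqref{eq: shift},
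\[
1=F^0(k,-s_k)=\int e^{k\psi(\beta)-\beta s_k}\rho(d\beta),\qquad k\in\Z.
\]
Letting $k\to+\infty$, we see by Fatou's lemma that $\rho$ charges neither $\{0\}$, since $\psi(0)>0$, nor $\{\beta>0:\psi(\beta)>\beta v\}$. Letting $k\to-\infty$ excludes $\{\beta>0:\psi(\beta)<\beta v\}$. So $\psi(\beta)=\beta v$ and $\beta>0$ for $\rho$-a.e.\ $\beta$. Therefore $v\in[0,\infty)$, the function $F^0(0,\cdot)$ increases strictly from $0$ to $\infty$, and $F^0(k,z)=F^0(0,z+vk)$. Hence $s_k=vk$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: quasi}}
We claim that $M_n-a_n$, taken at $n=n_L$, is tight along the subsequence. By the branching property,
\[
1-F_n(0,z)\le\E\Big[\prod_{x\in\xi_n}(1-h(x+z-a_n))\,\Big|\,\xi_0\Big]\le e^{-F_n(0,z)}.
\]
The product is at most $1/2$ if $M_n-a_n\ge-z$. It is at least $1/2$ if $M_n-a_n\le-z-r$ and $Y(\xi_n-M_n)\le e^{\theta r}$. Consequently,
\begin{align*}
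\P(M_n-a_n\ge-z)&\le2\,\E\min(1,F_n(0,z)),\\
\P(M_n-a_n\le-z-r)&\le2\,\E e^{-F_n(0,z)}+\pi(Y>e^{\theta r}).
\end{align*}
The claim follows from Lemma~\ref{lem: speed}.

Equip the configurations with $Y<\infty$ with the topology of weak convergence of the finite measures $e^{\theta x}\xi(dx)$. This space is Polish, and $\xi_n-M_n$ has the law $\pi$ for every $n$. So along a further subsequence, $(d_n,M_n-a_n,\xi_n-M_n)$ at $n=n_L$ converges in law to some $(v,s,\hat\xi)$, where $\hat\xi$ has the law $\pi$. Put $\xi:=\hat\xi+s$.

Let $g$ be bounded and continuous, and let $u:\R\to[0,1)$ be continuous with compact support. Since $d_n$ and $a_n$ are functions of $\xi_0$,
\[
\E\Big[g(d_n)\prod_{x\in\xi_{n+1}}(1-u(x-a_{n+1}))\Big]=\E\Big[g(d_n)\prod_{x\in\xi_n}(1-Tu(x-a_n-d_n))\Big].
\]
Take $n=n_L$. By Lemma~\ref{lem: speed}, we may replace $g(d_n)$ on the left-hand side by $g(d_{n+1})$ with an error that vanishes in the limit. The laws of $n_L$ and $n_L+1$ are within $1/L$ in total variation. The function $-e^{-\theta x}\log(1-Tu(x))$ is bounded and continuous, so both products are continuous in the chosen topology. In the limit we obtain
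\[
\E\Big[g(v)\prod_{x\in\xi}(1-u(x))\Big]=\E\Big[g(v)\prod_{x\in\xi}(1-Tu(x-v))\Big].
\]
Thus, given $v$, the process $\xi$ is a fixed point of the walk with the displacements $V_i-v$.

One step of this walk multiplies the conditional mean of $Y$ by $e^{\psi(\theta)-\theta v}$. Since $0<Y(\xi)<\infty$, stationarity forces $v\le\psi(\theta)/\theta$. The function $\psi(\lambda)/\lambda$ increases continuously from $0$ on $[\theta_*,\infty)$, so $v=\psi(\lambda)/\lambda$ for a unique $\lambda\in[\theta_*,\theta]$. By Theorem~\ref{thm: main}, given $v$, the non-empty process $\xi$ is a random translate of $\Theta_\lambda$. Hence $\hat\xi=\xi-\max\xi$ has the conditional law $\pi_\lambda$, and $\pi$ is a mixture of these laws. \qed

\end{document}
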